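# The storage overhead of batch array codes and PIR array codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least storage overhead of a linear code on $m$ servers that serves any $k$ requests from disjoint sets of servers. We prove one lower bound that contains the three bounds of Kong, Wang and Zhang, and we give constructions that nearly match it. For $m=k+\delta$ with $\delta\le (k+1)/2$, the optimal overhead is
$$k-\delta+\frac{\delta}{k-\delta+1}-O(\delta^2/k^3).$$
For $m=\lfloor\mu k\rfloor$ with $\mu\ge1$ fixed, it is $\Theta(k^{1/\lfloor\mu\rfloor})$. It tends to $1$ exactly when $m/(k\log k)\to\infty$. For PIR array codes we determine the overhead up to an absolute constant factor for all $k\le m$.

## 1. Introduction

Fix a finite field $\mathbb F$. An *array code* encodes $x\in\mathbb F^n$ linearly into $N$ field elements distributed among $m$ servers. Its *overhead* is $N/n$. We call the coordinates $x_i$ *symbols*. A set of servers is a *recovery set* for $x_i$ if $x_i$ is a linear combination of the elements stored there. Each server in the set then needs to send only one field element. Supersets of recovery sets are recovery sets.

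The code is a *$k$-PIR array code* [3] if every symbol has $k$ disjoint recovery sets. It is a *$k$-batch array code* [1], a variant of the batch codes of [2], if every list of $k$ symbols, with repetitions allowed, can be assigned disjoint recovery sets.

Let $N_P(n,k,m)\le N_B(n,k,m)$ be the least possible values of $N$, and put
$$\rho_P(k,m)=\inf_n \frac{N_P(n,k,m)}n,\qquad \rho_B(k,m)=\inf_n \frac{N_B(n,k,m)}n .$$
Both infima are also the limits as $n\to\infty$ (see §1.3). When $k<m\le 2k$, we write
$$\delta=m-k,\qquad s=2k-m=k-\delta .$$

### 1.1 Previous results

Kong, Wang and Zhang [1] proved that
$$\rho_P\ge\frac m{m-k+1},\qquad \rho_P\ge s+\binom{m-1}{s}^{-1}\quad(k<m<2k),\tag{1}$$
$$\rho_P(k,k+2)\ge k-2+\frac{4k+16}{3k^2+k+4}\quad(k\ge3).\tag{2}$$
They constructed batch array codes of overhead $s+\delta^2/k$ when $\delta$ is a proper divisor of $k$. This is optimal for $\delta=1$.

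For constant $\delta$ they conjectured a lower bound with second term $\Omega(1/k)$. The first term is printed there as $k-1$, but their own construction shows that it must be read as $k-\delta$. I know of no later improvement of these results.

Several results from neighbouring areas also apply.

- The PIR array codes of Blackburn and Etzion [4] have overhead $s+o(m)$ along suitable sequences with $m/k\to\mu\in(1,2)$. See also [5].
- The sampling argument of Katz and Trevisan [6] gives $\rho_P(k,tk)=\Omega(k^{1/t})$.
- Tabulating the answers of a PIR protocol with short queries [7] gives PIR array codes of overhead $k^{1-c}$. For $m=2k$ and $k=2^r$, the standard degree-$d$ polynomial protocol gives $2k\binom r{\le d/2}/\binom r{\le d}$. This is about $k^{0.73}$ for the best $d$.
- Yankovitz [8] constructed constant-rate large-alphabet locally decodable codes with polylogarithmic locality. This corresponds to the regime $m=k\cdot\mathrm{polylog}\,k$.

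I know of no earlier construction attaining the exponent $1/t$ for any $t\ge2$.

### 1.2 New results

All results hold over every finite field. For positive integers $t_1,\dots,t_k$, let $P(p)$ be the probability that at least two of $k$ independent events, of probabilities $p^{t_1},\dots,p^{t_k}$, occur. Define
$$\Lambda(t_1,\dots,t_k)=1+\int_0^1\frac{P(p)}{p^2}\,dp .$$
Let $L(k,m)$ be its value when the $t_j$ sum to $m$ and differ by at most one.

**Theorem 1.** For all $n$ and all $k\le m$, we have $N_P(n,k,m)\ge L(k,m)\,n$.

This implies both bounds in (1) and strictly improves (2).

**Theorem 2.** Let $k<m\le2k$.

(i) We have
$$s+\frac{\delta}{s+1}\left(1-\frac{2(\delta-1)}{(s+2)(s+3)}\right)\le\rho_P(k,m)\le s+\frac\delta{s+1}.$$

(ii) If $m\le(3k+1)/2$, the same bounds hold for $\rho_B(k,m)$.

(iii) With $E=\delta/(s+\sqrt\delta)$, we have $s+E/2\le\rho_P(k,m)\le\rho_B(k,m)\le s+15E$.

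This proves the conjecture of [1], read as above, with the sharp constant: the second term is $(1+o(1))\delta/k$.

**Theorem 3.** For any $k\le m$, put
$$t=\lfloor m/k\rfloor,\qquad u=(t+1)k-m,\qquad \Phi=\max\{u^{1/t},\,k^{1/(t+1)}\}.$$
Then
$$\Phi/2\le\rho_P(k,m)\le280\,\Phi\qquad\text{and}\qquad \Phi/2\le\rho_B(k,m)\le C_t\,\Phi,$$
where $C_t$ depends only on $t$.

**Theorem 4.** Let $\rho$ be either $\rho_P$ or $\rho_B$. Along any sequence of pairs with $2\le k\le m$:

- $\rho=O(1)$ if and only if $m=\Omega(k\log k)$;
- $\rho\to1$ if and only if $m/(k\log k)\to\infty$.

The table compares bounds on $\rho_B$, ignoring divisibility conditions.

| $m$ | Lower bound in [1] | Upper bound in [1] | This paper |
|---|---|---|---|
| $k+2$ | $k-2+\frac{4/3+o(1)}k$ | $k-2+\frac4k$ | $k-2+\frac2{k-1}-O(k^{-3})$ |
| $k+\delta$, fixed $\delta\ge3$ | $k-\delta+\Theta(k^{1-2\delta})$ | $k-\delta+\frac{\delta^2}k$ | $k-\delta+\frac\delta{k-\delta+1}-O(k^{-3})$ |
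| $3k/2$ | $k/2+2^{-\Theta(k)}$ | $3k/4$ | $k/2+1-O(1/k)$ |
| $tk$, fixed $t\ge2$ | $\Omega(1)$ | $O(k)$ | $\Theta(k^{1/t})$ |

The lower bounds hold for every $n$, while the constructions need large $n$. The code for Theorem 2(i) and (ii) has $n=\delta\binom k\delta$, and the general constructions have factorially large $n$. In particular, they do not replace the random construction of [1] at its particular message length.

### 1.3 Elementary operations

We use four operations on codes.

- *Repeating.* Encoding several messages separately with the same code multiplies $n$. It preserves the overhead and the recovery sets.
- *Shortening.* Keeping a fraction $\gamma$ of the symbols and setting the others to zero divides the overhead by $\gamma$.
- *Superposing.* After repeating to reach a common $n$, we may store several encodings of one message, on the same or on different servers. The overheads add.
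- *Merging.* Given a map $\psi$ from old servers to new ones, move the contents of each server $c$ to $\psi(c)$. A recovery set $R$ becomes a recovery set $\psi(R)$.

Repeating and shortening show that the infima defining $\rho_P$ and $\rho_B$ are limits. It is therefore immaterial whether empty servers are allowed. Superposing on disjoint sets of servers gives, for both quantities,
$$\rho(k_1+k_2,m_1+m_2)\le\rho(k_1,m_1)+\rho(k_2,m_2).\tag{3}$$
A *full server* is one that stores all of $x$.

## 2. The lower bound

We use Han's inequality [9] in its conditional form: for random variables $C_c$, $c\in Q$, and any $Y$,
$$\sum_{c\in Q}H(C_{Q\setminus c}\mid Y)\ge(|Q|-1)\,H(C_Q\mid Y).$$
Telescoping this inequality is familiar from multilevel diversity coding [10]. Here we condition on the symbols that $Q$ can recover twice.

**Proof of Theorem 1.** For each symbol, fix a partition of $[m]$ into $k$ recovery sets, called its blocks. Let $X$ be uniform on $\mathbb F^n$, and let $C_c$ be the contents of server $c$. Take entropies to base $|\mathbb F|$.

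For $Q\subseteq[m]$, let $Z(Q)$ be the set of symbols with at least two blocks inside $Q$. For every $c\in Q$, the vector $X_{Z(Q)}$ is a function of $C_{Q\setminus c}$. Conditioning on it therefore subtracts exactly $|Z(Q)|$ from every entropy in Han's inequality. For $|Q|=j\ge2$ this gives
$$\sum_{c\in Q}H(C_{Q\setminus c})\ge(j-1)H(C_Q)+|Z(Q)|.$$

Let $h_j$ and $z_j$ be the averages of $H(C_Q)$ and $|Z(Q)|$ over all $j$-sets $Q$. Averaging gives
$$\frac{h_{j-1}}{j-1}-\frac{h_j}j\ge\frac{z_j}{j(j-1)}.$$
Sum over $j$, and use $N\ge mh_1$ and $h_m=n$:
$$N\ge n+\sum_{j=2}^m\frac{m\,z_j}{j(j-1)}.\tag{4}$$

The beta integral gives
$$\frac m{j(j-1)}=\binom mj\int_0^1p^{j-2}(1-p)^{m-j}\,dp .$$
So the sum in (4) equals $\int_0^1 \mathbb E|Z(Q_p)|\,p^{-2}\,dp$, where $Q_p$ contains each server independently with probability $p$. The blocks of a symbol are disjoint, so they lie in $Q_p$ independently. A symbol with block sizes $t_1,\dots,t_k$ thus contributes exactly $\Lambda(t_1,\dots,t_k)$ to the right side of (4).

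It remains to show that balanced sizes minimise $\Lambda$. Put $\alpha=p^{t_1}$ and $\beta=p^{t_2}$. Let $\pi_0,\pi_1,\pi_2$ be the probabilities that zero, one, or at least two of the other events occur. Then
$$P=\pi_2+\pi_1(\alpha+\beta-\alpha\beta)+\pi_0\alpha\beta .$$
If $t_1\ge t_2+2$, replacing $(t_1,t_2)$ by $(t_1-1,t_2+1)$ preserves $\alpha\beta$ and does not increase $\alpha+\beta$. Hence it does not increase $\Lambda$. ∎

The proof does not use linearity of the code.

### Evaluating the bound

Let $P_0=\prod_j(1-p^{t_j})$. Direct differentiation gives
$$\frac{P}{p^2}=\sum_j(t_j-1)p^{t_j-2}\prod_{l\ne j}(1-p^{t_l})-\frac d{dp}\,\frac{1-P_0}{p}.$$
The function $(1-P_0)/p$ equals $1$ at $p=1$ and tends to $\#\{j:t_j=1\}$ as $p\to0$. Therefore
$$\Lambda=\#\{j:t_j=1\}+\sum_{j:\,t_j\ge2}(t_j-1)\int_0^1p^{t_j-2}\prod_{l\ne j}(1-p^{t_l})\,dp .$$
In particular,
$$L(k,m)=s+\delta\int_0^1(1-p)^s(1-p^2)^{\delta-1}\,dp\qquad(k<m\le2k).\tag{5}$$
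For equal sizes, the substitution $y=p^t$ gives
$$L(k,tk)=\prod_{j=2}^k\frac{tj}{tj-1}\ge\exp\Big(\frac1t\sum_{j=2}^k\frac1j\Big)\ge\Big(\frac{k+1}2\Big)^{1/t}.\tag{6}$$

**Lower bounds in Theorem 2.** For (i) and (ii), insert $(1-p^2)^{\delta-1}\ge1-(\delta-1)p^2$ in (5) and integrate. For (iii), restrict to $0\le p\le1/(s+\sqrt\delta)$. There the integrand is at least
$$1-sp-\delta p^2\ge1-(s+\sqrt\delta)p,$$
so $L\ge s+E/2$.

**Lower bounds in Theorems 3 and 4.** The balanced partition has $u$ blocks of size $t$ and $k-u$ of size $t+1$. Deleting or enlarging blocks does not increase $\Lambda$. So (6) gives
$$L(k,m)\ge\max\Big\{\Big(\frac{u+1}2\Big)^{1/t},\Big(\frac{k+1}2\Big)^{1/(t+1)}\Big\}\ge\frac\Phi2 .$$
Since $(k+1)/2\ge\sqrt k$ and $t+1\le2m/k$, we also get
$$L(k,m)\ge k^{k/(4m)}.\tag{7}$$

**Comparison with (1) and (2).**

- Any $m-k+2$ servers contain two blocks. The terms $j\ge m-k+2$ of (4) alone therefore give $L\ge m/(m-k+1)$.
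- Using $1-p^2\ge1-p$ in (5) gives $L\ge s+\delta/k$. This implies the second bound in (1), because $\binom{m-1}s\ge k$ there.
- By (5), $L(k,k+2)=k-2+\frac{2(k+2)}{k(k+1)}$. For $k\ge3$ this exceeds the right side of (2) by
$$\frac{2(k-2)(k^2-k-4)}{k(k+1)(3k^2+k+4)}>0 .$$

## 3. At most $2k$ servers

### 3.1 The code $\mathcal C(k,\delta)$

As in [1, 4], a parity is decoded with the help of a server that knows all its terms but one. We arrange the parities as in the coded caching scheme of Maddah-Ali and Niesen [11].

There are $k$ *data servers*, indexed by $[k]$, and $\delta$ *parity servers*, indexed by $\mathbb Z_\delta$. The symbols are indexed by pairs $(T,g)$, where $T=\{b_0<\dots<b_{\delta-1}\}\subseteq[k]$ and $g\in\mathbb Z_\delta$. The symbol $(T,g)$ *pairs* parity server $a$ with data server $b_{a+g}$. For $b\in T$, let $x[T;a,b]$ denote the unique symbol with first index $T$ that pairs $a$ with $b$.

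- Data server $b$ stores every symbol $(T,g)$ with $b\notin T$.
- For each $(\delta-1)$-set $U\subseteq[k]$, parity server $a$ stores
$$\sum_{b\in[k]\setminus U}x[U\cup\{b\};a,b].$$

Data server $b\notin U$ stores every term of this sum except $x[U\cup\{b\};a,b]$. Hence $(T,g)$ is recovered by each of the $s$ data servers outside $T$, and by each of its $\delta$ pairs. These are $k$ disjoint recovery sets. The overhead is
$$s+\frac{\delta\binom k{\delta-1}}{\delta\binom k\delta}=s+\frac\delta{s+1}.$$
This proves Theorem 2(i).

For the batch property we use the following theorem. A *rainbow matching* takes at most one edge from each member of a given list of matchings, and the list may contain repetitions.

**Theorem A** (Barát, Gyárfás and Sárközy [12]). Let $0\le d<\ell$. Any $\ell+\lfloor\ell/(d+1)\rfloor-d-1$ matchings of size $\ell$ in a bipartite multigraph have a rainbow matching of size $\ell-d$.

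The case $d=0$, with $2\ell-1$ matchings, is due to Drisko and to Aharoni and Berger (see [12]).

### 3.2 Proof of Theorem 2(ii)

The hypothesis is equivalent to $k\le2s+1$. We show that $\mathcal C(k,\delta)$ is then a $k$-batch array code.

Given $k$ requests, join each one to the $s$ data servers that store its symbol. Let $M$ be a maximum matching in this bipartite graph, of size $k-f$. If $f=0$ we are done, so assume $f\ge1$.

By König's theorem there is a vertex cover of size $k-f$. Let it consist of a set $D_0$ of servers and a set $J_1$ of requests, and let $J_0$ be the set of the other requests. Then:

- all neighbours of $J_0$ lie in $D_0$, and $|J_0|=|D_0|+f$;
- $M$ matches $D_0$ into $J_0$;
- $M$ matches $J_1$ to servers outside $D_0$, and leaves unmatched a set $F$ of $f$ servers outside $D_0$.

Serve $J_1$ according to $M$. Write $|D_0|=s+h$. Each request in $J_0$ is non-adjacent to exactly $h$ servers of $D_0$. Also $|J_0|=s+h+f\le2s+1$, so $s-h\ge f-1$.

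Call a server of $D_0$ *heavy* if it is non-adjacent to at least $s+1$ requests of $J_0$. There are at most $h(2s+1)/(s+1)\le2h$ heavy servers. Call their partners under $M$ *protected*. At least $s+f-h\ge2f-1$ requests of $J_0$ are unprotected.

Each request $(T,g)$ in $J_0$ has $F\subseteq T$. Its pairs therefore give a matching of size $f$ from $F$ to the parity servers. By Theorem A with $d=0$, we can serve $f$ unprotected requests using only $F$ and the parity servers.

Let $J'$ be the remaining $s+h$ requests of $J_0$. We check Hall's condition for matching $D_0$ to $J'$. Let $Y\subseteq D_0$.

- If $|Y|>h$, every request in $J'$ has a neighbour in $Y$.
- If $|Y|\le h$ and some server in $Y$ is not heavy, that server alone has at least $h$ neighbours in $J'$.
- If every server in $Y$ is heavy, their protected partners give $|Y|$ neighbours in $J'$.

So $D_0$ serves $J'$. ∎

### 3.3 Proof of the upper bound in Theorem 2(iii)

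If $\delta\le s+1$, apply (ii) and note that $\delta/(s+1)\le2E$. If $(s,\delta)=(0,2)$, two full servers suffice. So assume $\delta\ge\max\{3,s+2\}$.

Let $d$ be the least positive integer with $d(d+s/2)\ge\delta$. Then $d<\delta$. Put
$$\ell=\delta+\lceil s/2\rceil,\qquad \sigma=d+\lfloor s/2\rfloor .$$
Use $\mathcal C(\ell,\delta-d)$ together with $\sigma$ full servers. This makes $2\delta+s=m$ servers, and the overhead is
$$s+2d+\frac{\delta-d}{\lceil s/2\rceil+d+1}\le s+3d .$$

Each request $(T,g)$ defines a matching of size $\ell$. It matches each $b\in T$ to its paired parity server, and each $b\notin T$ to a dummy vertex $b'$. Every edge represents a recovery set, and disjoint edges represent disjoint sets.

We have $k=\ell-d+\sigma$ and
$$(\sigma+1)(d+1)\ge d(d+s/2)+\lceil s/2\rceil\ge\ell .$$
So $k\ge\ell+\lfloor\ell/(d+1)\rfloor-d-1$, and Theorem A serves $\ell-d$ requests. The full servers serve the other $\sigma$.

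It remains to bound $d$. Either $s\ge2\sqrt\delta$ or $E\ge\sqrt\delta/3$, so $9E+s/2\ge\sqrt\delta$. This is equivalent to $3E(3E+s/2)\ge\delta$, whence $d\le3E+1$. Since $s\le\delta$, we have $E\ge1/2$, and so $3d\le15E$. ∎

## 4. The exchange construction

For larger $m$ we let the unwanted terms of a parity be *decoded* from smaller recovery sets, instead of requiring that they be stored.

**Lemma 5.** Partition $[m]$ into blocks $B_1,\dots,B_k$, of which $k_v$ have size $v$. For each $j$, choose a *root* $a_j\in B_j$ and partition $B_j\setminus\{a_j\}$ into *pieces*, of which $r_{jv}$ have size $v$. Put
$$M_j=\prod_v\binom{k_v+r_{jv}}{r_{jv}} .$$
There is a code on $m$ servers, of overhead $\sum_j1/M_j$, in which every symbol has disjoint recovery sets of sizes $|B_1|,\dots,|B_k|$.

**Proof.** Take one symbol $x_\pi$ for each permutation $\pi$ of $[m]$.

Let $\mathcal U_j$ consist of the pieces of $B_j$ and all blocks smaller than $B_j$. Its members are pairwise disjoint and avoid $a_j$. Let $G_j$ be the group of permutations of $[m]$ that map each member of $\mathcal U_j$ increasingly onto a member of $\mathcal U_j$ and fix all other points.

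An image $g(B_j)$, with $g\in G_j$, consists of $a_j$ and, for each $v<|B_j|$, any $r_{jv}$ of the $k_v+r_{jv}$ members of size $v$. So the orbit of $B_j$ has size $M_j$.

Each coset $\pi G_j$ therefore splits into $M_j$ classes of equal size, according to the image of $B_j$. Partition the coset into *$j$-bundles*, each containing one permutation from every class. All permutations in a $j$-bundle map $a_j$ to the same server. On that server, store the sum of their symbols. This takes $n/M_j$ field elements for each $j$.

We prove by induction on $|B_j|$ that $\pi(B_j)$ recovers $x_\pi$ for every $\pi$. The server $\pi(a_j)$ holds the sum over the $j$-bundle of $\pi$. If $|B_j|=1$, this sum is $x_\pi$ itself.

In general, every other member of the bundle is $\pi g$ with $g\in G_j$ and $g(B_j)\ne B_j$. Such a $g$ permutes $\mathcal U_j$ without preserving the set of pieces. So it maps some smaller block $B_l$ onto a piece of $B_j$. Then $\pi g(B_l)\subseteq\pi(B_j)$, and by induction $\pi g(B_l)$ recovers $x_{\pi g}$. Thus $\pi(B_j)$ recovers all the other terms of the sum, and hence $x_\pi$. ∎

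Call a code a *$(K,t)$-code* if every symbol has $K$ disjoint recovery sets of size at most $t$.

**Lemma 6.**

(a) For all $K,t\ge1$ there is a $(K,t)$-code on at most $tK$ servers with overhead at most $140K^{1/t}$.

(b) For all integers $b,K\ge2$ there is a $(K,\lfloor4b^2\log_2K\rfloor)$-code with overhead at most $1+10/b$.

(c) For $t\ge2$ there is a $(K,t)$-code of overhead $O_t(K^{1/t})$ with $K$ fixed *root servers*, such that each of the $K$ recovery sets of each symbol contains exactly one root server.

**Proof.** (a) Let $\lambda=\lceil K^{1/t}\rceil$. For $w=1,2,\dots$ in turn, create $w^2\lambda^w$ blocks of size $w$, stopping as soon as there are $K$ blocks in total. All sizes are at most $t$, and only the last size class can be incomplete.

The singletons contribute at most $\lambda$ to the overhead. Blocks of size two have $M_j=\lambda+1$, so they contribute at most $4\lambda$.

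Split a block of size $w\ge3$ into its root and two pieces, of sizes $v=\lfloor(w-1)/2\rfloor$ and $v'=\lceil(w-1)/2\rceil$. Since $vv'\ge w^2/9$,
$$M_j\ge\tfrac12k_vk_{v'}=\tfrac12(vv')^2\lambda^{w-1}\ge\frac{w^4\lambda^{w-1}}{162}.$$
The overhead is therefore at most
$$\lambda\Big(5+162\sum_{w\ge3}w^{-2}\Big)\le70\lambda\le140K^{1/t}.$$

(b) Let $J\ge0$ be least with $2^J\ge\log_2K$. Take one singleton block and, for $0\le i\le J$,
$$h_i=b\,2^i\,2^{2^i}\quad\text{blocks of size}\quad w_i=2^i(b^2+1)-1 .$$
Then $h_J\ge K$ and $w_J\le4b^2\log_2K$.

The singleton contributes $1$. Give the blocks of size $w_0=b^2$ singleton pieces. They have $M_j=b^2$ and contribute $2/b$. For $i\ge1$ we have $w_i=2w_{i-1}+1$, so use two pieces of size $w_{i-1}$. These blocks contribute at most $2h_i/h_{i-1}^2=8\cdot2^{-i}/b$. The total is at most $1+10/b$.

(c) Take $\lambda=\lceil K^{1/t}\rceil$ singleton blocks and $K$ blocks of size $t$ with singleton pieces. The overhead is
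$$\lambda+K\Big/\binom{\lambda+t-1}{t-1}=O_t(K^{1/t}).$$
Every $G_j$ fixes the roots of the $K$ large blocks. So the proof of Lemma 5 works unchanged if we use only the permutations $\pi$ that fix these roots. ∎

**Upper bound on $\rho_P$ in Theorem 3.** We have $m=tu+(t+1)(k-u)$. By (3) and Lemma 6(a),
$$\rho_P(k,m)\le140u^{1/t}+140(k-u)^{1/(t+1)}\le280\,\Phi .\qquad∎$$

**Remark.** All servers in Lemma 5 store the same amount. Regard the contents of a server as one letter. For fixed $t\ge2$, Lemma 6(a) then gives $t$-query locally decodable codes of length $m$ and rate $\Omega(m^{-1/t})$: the decoder queries a random one of the $K\ge m/t$ disjoint recovery sets. So the Katz–Trevisan rate bound $O_t(m^{-1/t})$ [6] is tight when the alphabet size is unrestricted.

## 5. Batch codes with many servers

### 5.1 Completing Theorem 3

By the same use of (3), it suffices to prove the following.

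**Proposition 7.** For every $t\ge1$, $\rho_B(k,tk)=O_t(k^{1/t})$.

The case $t=1$ is replication, so fix $t\ge2$ and put $\varepsilon=1/(12t^2)$. When every request uses $t$ servers, no server can be wasted. We cover the servers in stages of halving size, in the spirit of iterative absorption [14]. Each stage ends with an application of the following theorem.

**Theorem B** (Haxell [13]). Let $A_0$ and $X$ be disjoint sets. Consider a hypergraph in which every edge has one vertex in $A_0$ and $t$ vertices in $X$. Suppose that, for every nonempty $A\subseteq A_0$ and every $Y\subseteq X$ with $|Y|\le(2t-1)(|A|-1)$, some edge meets $A$ and avoids $Y$. Then some matching covers $A_0$.

**Lemma 8.** Let $V,W$ be disjoint sets with $|V|=v\ge12t^3$ and $v/3\le|W|\le v$. There is a code on $V\cup W$, of overhead $O_t(v^{1/t})$, in which every symbol has the following two properties.

(a) Every $F\subseteq V$ with $|F|\ge\varepsilon v$ contains a recovery set of size exactly $t$.

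(b) Suppose $A\subseteq V$ with $1\le|A|\le\varepsilon v$, and $Y\subseteq W$ with $|Y|\le2t|A|$. Then some recovery set consists of one server of $A$ and exactly $t-1$ servers of $W\setminus Y$.

**Proof.** We have $|F|\ge t$ and $|W\setminus Y|\ge v/4\ge t$. So smaller recovery sets can be padded, and "exactly" may be replaced by "at most".

Start with the code of Lemma 6(c) with $K=Dv$, where $D$ is a sufficiently large integer depending only on $t$. For each property we give a random merging under which a given symbol fails it with probability at most $1/2$. Some outcome is then good for at least half the symbols, and we shorten to those symbols. Superposing the two resulting codes proves the lemma.

For (a), map all servers independently and uniformly to $V$. The $K$ disjoint recovery sets of a symbol have independent images. A union bound over $F$ bounds the failure probability by $2^v(1-\varepsilon^t)^{Dv}$. This is at most $1/2$ when $D\ge2\varepsilon^{-t}$.

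For (b), map exactly $D$ root servers to each element of $V$. Map all other servers independently and uniformly to $W$. Fix $A$ of size $c$, and put $\xi=c/v\le\varepsilon$. We may assume $|Y|=2tc$.

There are $Dc$ recovery sets whose roots map into $A$. Their images meet $Y$ independently, each with probability at most $t|Y|/|W|\le6t^2\xi\le1/2$. There are at most $(e/\xi)^{(2t+1)c}$ choices of $(A,Y)$. So the failure probability is at most
$$\sum_{1\le c\le\varepsilon v}\Big[(e/\xi)^{2t+1}(6t^2\xi)^D\Big]^c\le\sum_{c\ge1}\Big[(6et^2)^{2t+1}\,2^{-(D-2t-1)}\Big]^c .$$
This is at most $1/2$ for large $D$. ∎

**Proof of Proposition 7.** Partition the $tk$ servers into $V_1,\dots,V_J$ as follows. While at least $24t^3$ servers remain, let the next part contain half of them, rounded up. Let $V_J$ contain the rest. For $j<J$, the pair $(V_j,V_{j+1})$ satisfies the hypotheses of Lemma 8.

Superpose these $J-1$ codes, and make every server of $V_J$ full. Since $|V_j|\le2^{1-j}tk$, the overhead is at most
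$$24t^3+\sum_{j<J}O_t(|V_j|^{1/t})=O_t(k^{1/t}).$$

Given $k$ requests, we serve them in stages $j=1,\dots,J$. At the start of stage $j$, all of $V_1,\dots,V_{j-1}$ will be used and all of $V_{j+1},\dots,V_J$ will be free. Every request served before the last stage uses exactly $t$ servers. Until then, the number of waiting requests is exactly the number of free servers divided by $t$.

Let $j<J$ and $v=|V_j|$. As long as $V_{j+1}$ is untouched, at least $v/(3t)$ requests are waiting. While at least $\varepsilon v$ servers of $V_j$ are free, serve any waiting request inside $V_j$ by property (a). Let $A_0$ be the set of servers of $V_j$ that are then still free, so $|A_0|<\varepsilon v$.

Let $X$ consist of $V_{j+1}$ and the waiting requests. Form an edge $R\cup\{r\}$ whenever $r$ is a waiting request and $R$ is a recovery set for it with one server in $A_0$ and $t-1$ in $V_{j+1}$.

Let $A$ and $Y$ be as in Theorem B. Then $|Y|\le2t|A|<v/(6t)$, so some waiting request lies outside $Y$. Property (b) for its symbol gives an edge that meets $A$ and avoids $Y$. By Theorem B, some matching covers $A_0$. Serving the requests in this matching uses up $V_j$ and touches no part after $V_{j+1}$. This completes stage $j$.

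In stage $J$, all free servers are full, and there are at least as many of them as waiting requests. ∎

### 5.2 Proof of Theorem 4

Both "only if" statements follow from (7). For the converses we combine random merging with greedy decoding. Greedy decoding of batches from smooth codes goes back to [2].

**Lemma 9.** Suppose there is a $(K,w)$-code of overhead $\rho$, that $wk<m$, and that
$$\beta:=2^m\exp\big(-K(1-wk/m)^w\big)<1 .$$
Then $\rho_B(k,m)\le\rho/(1-\beta)$.

**Proof.** Merge by a uniformly random map to $[m]$. Call a symbol *good* if every set of at most $wk$ servers is avoided by one of its recovery sets of size at most $w$. By independence and a union bound, each symbol is good with probability at least $1-\beta$. Fix a map with at least this fraction of good symbols, and shorten to them. Any $k$ requests can now be served one after another. ∎

*Bounded overhead.* Suppose $m\ge2k$. Take $w=\lfloor m/(2k)\rfloor\ge m/(4k)$ and $K=2m\cdot2^w$. Then $\beta\le(2/e^2)^m\le1/2$. Lemmas 6(a) and 9 give
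$$\rho_B(k,m)\le560\,(2m)^{4k/m}\le8960\,k^{4k/m},$$
where we used $(2m/k)^{k/m}\le2$. For $m<2k$, the final bound follows from $\rho_B\le k$. Thus $\rho_B=O(1)$ whenever $m=\Omega(k\log k)$.

*Overhead tending to one.* Let $b\ge2$ be an integer, and suppose that
$$m\ge256\,b^4k\log_2m.\tag{8}$$
Apply Lemma 6(b) with $K=m^2$, so that $w\le8b^2\log_2m$. Then $wk/m\le1/2$, and
$$(1-wk/m)^w\ge4^{-w^2k/m}\ge m^{-1/2}.$$
Hence $\beta\le2^me^{-m^{3/2}}\le1/b$. Lemma 9 gives
$$\rho_B(k,m)\le\frac{1+10/b}{1-1/b}=1+\frac{11}{b-1}.$$

Finally, suppose $y=m/(k\log_2k)\to\infty$. Then
$$\frac{m}{k\log_2m}\ge \frac{y}{2+\log_2y}\to\infty .$$
So (8) eventually holds for every fixed $b$, and $\rho_B\to1$. ∎

## 6. What remains open

We have not determined the exact overhead for $\delta\ge2$. For $m=k+2$ and $k\ge3$, our upper and lower bounds differ by $4/(k^3-k)$. It is also open whether $C_t$ in Theorem 3 can be taken to be an absolute constant, and how small $n$ can be in Theorems 3 and 4.
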